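# Growth constants for uncentered maximal functions over convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $L^p$ norm of the uncentered maximal function associated with an arbitrary convex body in $\mathbb R^n$ grows exponentially in $n$, for every finite $p$, at a rate bounded below independently of the body. We also show that a single radius determines the norm up to a polynomial factor. This yields the exact exponential rate for simplices in closed form, and for cubes as the norm of a one-dimensional operator.

---

Let $K$ be a convex body in $\mathbb R^n$, and call each set $c+rK$, with $c\in\mathbb R^n$ and $r>0$, a *copy* of $K$. For locally integrable $f$, put
$$
(\mathcal M_Kf)(x)=\sup_{B\ni x}\frac1{|B|}\int_B|f(y)|\,dy ,
$$
where $B$ runs over the copies of $K$. Let $\mathcal T_K$ be the same operator with $r=1$ only. We write $\|\cdot\|_p$ also for operator norms on $L^p$, and $p'=p/(p-1)$. The norms of $\mathcal M_K$ and $\mathcal T_K$ are affine invariants of $K$. So is the isotropic constant $L_K$, defined by $L_K^{2n}=|K|^{-2}\det\operatorname{Cov}(K)$, where $\operatorname{Cov}(K)$ is the covariance matrix of the uniform distribution on $K$.

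Grafakos and Montgomery-Smith [GM] computed $\|\mathcal M_K\|_p$ for $n=1$. They proved exponential growth in $n$ for the Euclidean ball, and for the operator over all axis-parallel rectangles. The first proof uses rotation invariance and the second uses independent side lengths. Here we treat every convex body.

**Theorem.** *Let $1<p<\infty$. The constants $c,C>0$ below are absolute.*

(a) *For every convex body $K\subset\mathbb R^n$,*
$$
\|\mathcal M_K\|_p^p\ \ge\ \|\mathcal T_K\|_p^p\ \ge\ \Big(1+\frac1{2\pi eL_K^2}\Big)^{n/2}, \tag{1}
$$
*and*
$$
c\,\frac{n+\log p'}{p}\ \le\ \log\|\mathcal M_K\|_p\ \le\ C\,\frac{n+\log p'}{p}. \tag{2}
$$

(b) *For every convex body $K\subset\mathbb R^n$,*
$$
\|\mathcal M_K\|_p\le C\,\big(p'n^2\log 2n\big)^{1/p}\,\|\mathcal T_K\|_p . \tag{3}
$$

(c) *If $S_n$ is a simplex in $\mathbb R^n$, then $\|\mathcal M_{S_n}\|_p^{1/n}$ converges to*
$$
s_p=\min_{0<t<1}\frac{1+b(t)}{D(t)^{1/p}},\quad\text{where}\quad
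D(t)=pt^{p-1}-(p-1)t^p,\quad b(t)=\frac{D(t)}{p\,\big((p')^{p-1}-t^{p-1}\big)}. \tag{4}
$$
*In particular $s_2=\sqrt2$.*

These results determine exponential rates. They fall short of the exact value of $\|\mathcal M_K\|_p$, which we do not find for any $n\ge2$.

Besides the Brunn–Minkowski inequality, we use three facts about convex bodies.

- If the barycenter of $K$ is the origin, then $-K\subset nK$ (Minkowski).
- $|K-K|\le\binom{2n}{n}|K|\le4^n|K|$ (Rogers and Shephard [RS]).
- $L_K$ is bounded by an absolute constant. This is Klartag and Lehec's solution [KL] of Bourgain's slicing problem, and it is needed only for the left side of (2).

Throughout, $f\ge0$. In the proofs of (a) and (b), the barycenter of $K$ is the origin.

We begin with a lower bound for the integral known as the Wills functional [H].

**Lemma 1.** *Let $E\subset\mathbb R^n$ be a nonempty compact set and let $\sigma,s>0$. Then*
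$$
\int_{\mathbb R^n}e^{-\operatorname{dist}(x,E)^2/2\sigma^2}\,dx\ \ge\ \big(|E|^{1/n}+s\sqrt{2\pi e}\,\big)^n\,e^{-ns^2/2\sigma^2}.
$$

Call the integral $I(E)$. Squared distances add under Cartesian products, so $I(E^m)=I(E)^m$. Let $N=nm$, and let $\omega_N$ be the volume of the Euclidean unit ball in $\mathbb R^N$. On the $s\sqrt N$-neighborhood of $E^m$, the integrand defining $I(E^m)$ is at least $e^{-Ns^2/2\sigma^2}$. The Brunn–Minkowski inequality therefore gives
$$
I(E)^m\ge\big(|E|^{1/n}+s\sqrt N\,\omega_N^{1/N}\big)^N e^{-Ns^2/2\sigma^2}.
$$
Take $m$-th roots and let $m\to\infty$. Since $\sqrt N\,\omega_N^{1/N}\to\sqrt{2\pi e}$, the lemma follows.

To prove (1), apply a linear map so that $|K|=1$ and $\operatorname{Cov}(K)=L^2I$, where $L=L_K$. Take
$$
f(y)=e^{-|y|^2/2p\sigma^2},\qquad\text{so that}\qquad \|f\|_p^p=(2\pi\sigma^2)^{n/2}.
$$
Given $x$, let $v$ be the point of $K$ nearest to $x$, and let $z=x-v$. Then $x\in z+K$ and $|z|=\operatorname{dist}(x,K)$. The mean of $|y|^2$ over $z+K$ is $|z|^2+nL^2$, so Jensen's inequality gives
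$$
(\mathcal T_Kf)(x)^p\ge\exp\Big(-\frac{\operatorname{dist}(x,K)^2+nL^2}{2\sigma^2}\Big).
$$
Write $\eta=\sqrt{2\pi e}$ and choose $\sigma^2=s^2+L^2$. By Lemma 1,
$$
\|\mathcal T_K\|_p^{p/n}\ \ge\ \frac{(1+\eta s)\,e^{-1/2}}{\sqrt{2\pi\sigma^2}}\ =\ \frac{1+\eta s}{\eta\sqrt{s^2+L^2}}. \tag{5}
$$
At $s=\eta L^2$ the right side equals $(1+\eta^{-2}L^{-2})^{1/2}$, which is (1).

The isotropic constant was used earlier to gain an exponential factor in a different problem, Hadwiger's covering conjecture, by Campos, van Hintum, Morris and Tiba [CHMT].

The remaining estimates in (2) are standard, but we need their dependence on $n$ and $p$.

**Lemma 2.** *For $\lambda>0$ we have $\lambda\,|\{\mathcal M_Kf>\lambda\}|\le8^n\|f\|_1$. Moreover,*
$$
p'\le\|\mathcal M_K\|_p^p\le8^n(p')^p .
$$

Enlarging a copy slightly, we see that $\{\mathcal M_Kf>\lambda\}$ is the union of the interiors of the copies on which the average of $f$ exceeds $\lambda$. If $z'+r'K$ meets $z+rK$ and $r'\le r$, then
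$$
z'+r'K\subset z+rK+r'(K-K)\subset z+2r(K-K).
$$
The last set has volume at most $8^n|rK|$. Vitali's selection argument now gives the weak type inequality.

Next, let $\theta=1/p'$. Since $\mathcal M_Kf\le\theta\lambda+\mathcal M_K[(f-\theta\lambda)_+]$ and $1-\theta=1/p$,
$$
\|\mathcal M_Kf\|_p^p\le8^np^2\int_{\mathbb R^n}\int_0^\infty\lambda^{p-2}(f-\theta\lambda)_+\,d\lambda\,dx=8^n(p')^p\|f\|_p^p .
$$
Finally, $\mathcal M_K\chi_K\ge r^{-n}$ on $rK$ for $r\ge1$. Hence $|\{\mathcal M_K\chi_K>\lambda\}|\ge|K|/\lambda$ for $0<\lambda<1$, and $\|\mathcal M_K\chi_K\|_p^p\ge p'|K|$. This proves Lemma 2.

By (1), the bound on $L_K$, and Lemma 2, the number $p\log\|\mathcal M_K\|_p$ is at least $\max(cn,\log p')$. It is at most $n\log8+p\log p'$. Since $p\log p'\le2+2\log p'$, we obtain (2), and part (a) is proved.

For (b) we group the radii into widely separated classes. This device goes back to Stein and Strömberg [SS]; see also the localization principle of Naor and Tao [NT]. Write $\tau=\|\mathcal T_K\|_p$, and note that $\tau\ge1$ by (1).

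**Lemma 3.** *Let $m$ be the least integer with $(1+1/n)^m\ge n(n+1)$, so that $m\le Cn\log2n$. Then for $\lambda>0$,*
$$
|\{\mathcal M_Kf>\lambda\}|\le m\,(e^2\tau/\lambda)^p\,\|f\|_p^p .
$$

Put $r_j=(1+1/n)^j$ for $j\in\mathbb Z$. If $r_{j-1}\le r<r_j$, then $z+rK$ lies in the interior of $z+r_jK$, and the ratio of their volumes is less than $e$. So any compact subset of $\{\mathcal M_Kf>\lambda\}$ is covered by finitely many copies $z+r_jK$ on which the average of $f$ exceeds $\lambda/e$. Split these copies into $m$ classes according to $j \bmod m$. It suffices to show that the union of each class has measure at most $(e^2\tau/\lambda)^p\|f\|_p^p$.

Fix a class and go through its radii in decreasing order. Keep a copy if it misses every kept copy of strictly larger radius. Let $U_j$ be the union of the kept copies of radius $r_j$. The sets $U_j$ are pairwise disjoint.

A discarded copy $z'+r'K$ meets a kept copy $z+r_jK$ with $r'\le r_j/(n(n+1))$. Since $K-K\subset(n+1)K$, the discarded copy lies in $z+r_{j+1}K$. Thus the enlarged kept copies $z+r_{j+1}K$ cover the whole class.

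On each such enlarged copy the average of $f\chi_{U_j}$ exceeds $\lambda/e^2$. The union of the class is therefore contained in
$$
\bigcup_j\big\{\mathcal T_{r_{j+1}K}(f\chi_{U_j})>\lambda/e^2\big\}.
$$
By Chebyshev's inequality, this set has measure at most
$$
(e^2\tau/\lambda)^p\sum_j\int_{U_j}f^p\le(e^2\tau/\lambda)^p\|f\|_p^p ,
$$
which proves Lemma 3.

To pass to the strong type, let $A=8^{n/(p-1)}$ and cut $f$ at the heights $\lambda/3$ and $A\lambda$. The lowest piece has maximal function at most $\lambda/3$. Applying Lemma 3 to the middle piece and Lemma 2 to the top piece, we get
$$
|\{\mathcal M_Kf>\lambda\}|\le m\Big(\frac{3e^2\tau}{\lambda}\Big)^p\int_{\lambda/3<f\le A\lambda}f^p\,dx+\frac{3\cdot8^n}{\lambda}\int_{f>A\lambda}f\,dx .
$$
Multiply by $p\lambda^{p-1}$ and integrate in $\lambda$. The result is
$$
\|\mathcal M_K\|_p^p\le m\,(3e^2\tau)^p\,\big(p\log3+np'\log8\big)+3p' .
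$$
Taking $p$-th roots gives (3).

We turn to (c). The one-dimensional operator that governs the simplex is
$$
(\mathcal R_{\alpha,\beta}f)(x)=\sup_{z\le x}\ e^{-\beta(x-z)}\int_z^\infty e^{-\alpha(y-z)}f(y)\,dy ,\qquad \alpha,\beta>0 .
$$
Its norm is found by a sunrise argument, in the spirit of [GM]. The functions $D$ and $b$ in (4) have positive derivatives on $(0,1)$. Also $(p')^{p-1}>e^{(p-1)/p}>1+(p-1)/p$, so
$$
0<b(t)<b(1)<\frac1{p-1}\qquad(0<t<1). \tag{6}
$$

**Lemma 4.** *If $0<t<1$ and $\beta/\alpha=b(t)$, then $\|\mathcal R_{\alpha,\beta}\|_p=\alpha^{-1}D(t)^{-1/p}$. The norm is attained by a bounded, exponentially decaying $f>0$, for which the supremum defining $\mathcal R_{\alpha,\beta}f$ is attained at $z(x)=\min(x,0)$.*

By scaling we may take $\alpha=1$ and $\beta=b=b(t)$. Suppose first that $f$ is continuous with compact support. Put
$$
g(z)=\int_z^\infty e^{-(y-z)}f(y)\,dy,\qquad G=\mathcal R_{1,b}f .
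$$
Then $g'=g-f$, and $e^{bx}G(x)$ is the running maximum of $e^{bx}g(x)$. Almost everywhere, therefore, $G'+bG$ equals $g'+bg$ on $\{G=g\}$ and vanishes elsewhere. The integrals of $G^{p-1}G'$ and of $g^{p-1}g'$ are zero, so
$$
\int G^p=\frac1b\int G^{p-1}(G'+bG)\le\int g^{p-1}\Big(g+\frac{g-f}{b}\Big)_+,
\qquad\int g^{p-1}(g-f)=0. \tag{7}
$$

Let $\Lambda=1/D(t)$ and $\kappa=p\Lambda(p')^{p-1}$, and consider the convex function
$$
\varphi(w)=\Lambda w^p+\kappa(1-w),\qquad w\ge0 .
$$
Direct calculation gives
$$
\varphi(p')=\varphi'(p')=0,\qquad \varphi(t)=1+\frac{1-t}{b},\qquad \varphi'(t)=-\frac1b .
$$
A convex function lies above its tangent lines, so
$$
\Big(1+\frac{1-w}{b}\Big)_+\le\varphi(w),
$$
with equality at $w=t$ and at $w=p'$. Using this with $w=f/g$ in (7), we obtain $\int G^p\le\Lambda\int f^p$.

If nonnegative functions converge in $L^p$, the corresponding functions $g$ and $G$ converge uniformly. Fatou's lemma thus extends the inequality to all $f\ge0$ in $L^p$.

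For equality, take
$$
f(x)=t\,e^{(1-t)x}\quad(x<0),\qquad f(x)=p'\,e^{-x/(p-1)}\quad(x\ge0).
$$
Then $f/g=t$ for $x<0$ and $f/g=p'$ for $x>0$. By (6), $e^{bx}g(x)$ increases for $x<0$ and decreases for $x>0$. So the supremum is attained at $z(x)=\min(x,0)$, and every step above is an equality. Lemma 4 is proved.

The function minimized in (4) tends to infinity as $t\to0$. Its derivative at $t=1$ is $b'(1)>0$, because $D'(1)=0$. So the minimum is attained at some $t\in(0,1)$. On the open set $0<\beta/\alpha<b(1)$, define
$$
\Phi(\alpha,\beta)=e^{\alpha+\beta-1}\,\|\mathcal R_{\alpha,\beta}\|_p .
$$
By Lemma 4, $\Phi$ is smooth. On each ray through the origin it is least where $\alpha+\beta=1$. Hence $\Phi$ has minimum value $s_p$. Fix a minimizer $(\alpha,\beta)$. Then
$$
\alpha+\beta=1,\qquad\|\mathcal R_{\alpha,\beta}\|_p=s_p,\qquad\nabla\Phi(\alpha,\beta)=0 .
$$

We may assume that $S_n=\{u: u_i\ge0,\ \sum u_i\le n\}$. Its volume $n^n/n!$ lies between $e^{n-1}/\sqrt n$ and $e^n$. If $x$ and $y$ belong to $z+S_n$, then
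$$
1\le e^{n}\prod_{i=1}^n e^{-\beta(x_i-z_i)}\,e^{-\alpha(y_i-z_i)} .
$$
Thus $\mathcal T_{S_n}$ is dominated by $e\sqrt n$ times the composition of the operators $\mathcal R_{\alpha,\beta}$ acting in the $n$ variables. So $\|\mathcal T_{S_n}\|_p\le e\sqrt n\,s_p^n$, and (3) gives
$$
\limsup_{n\to\infty}\|\mathcal M_{S_n}\|_p^{1/n}\le s_p .
$$

For the opposite inequality, let $f$ be the extremal function of Lemma 4 for $(\alpha,\beta)$. Put
$$
g_a(z)=\int_z^\infty e^{-a(y-z)}f(y)\,dy,\qquad G(x)=(\mathcal R_{\alpha,\beta}f)(x)=e^{-\beta(x-z(x))}g_\alpha(z(x)).
$$
Let $X$ be a random variable with density $G^p/\|G\|_p^p$, and let $Z=z(X)$. Given $X$, let $Y$ have density $e^{-\alpha(y-Z)}f(y)/g_\alpha(Z)$ on $(Z,\infty)$.

The function
$$
(a,a')\longmapsto\frac{e^{a+a'-1}}{\|f\|_p}\Big(\int e^{-pa'(x-z(x))}\,g_a(z(x))^p\,dx\Big)^{1/p}
$$
is smooth near $(\alpha,\beta)$, since $f$ decays exponentially. It is at most $\Phi(a,a')$, with equality at $(\alpha,\beta)$. Its gradient therefore vanishes there. Differentiating its logarithm, we find
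$$
\mathbb E(X-Z)=\mathbb E(Y-Z)=1 . \tag{8}
$$

Take $n$ independent copies $(X_i,Z_i,Y_i)$ and fix $0<\delta<1$. By (8) and the law of large numbers, the event
$$
\Big|\sum_i(X_i-Z_i)-n\Big|\le\delta n\quad\text{and}\quad\Big|\sum_i(Y_i-Z_i)-n\Big|\le\delta n
$$
has probability tending to $1$. Let $\Omega$ be the set of $x\in\mathbb R^n$ for which this event has conditional probability at least $1/2$, given $(X_i)=x$. For large $n$, the vector $(X_i)$ lies in $\Omega$ with probability at least $1/2$.

Let $F(y)=\prod_if(y_i)$, and let $x\in\Omega$. The copy $B=(z(x_i))_i+(1+\delta)S_n$ contains $x$, and
$$
\int_BF\,dy\ \ge\ \tfrac12e^{\alpha(1-\delta)n}\prod_ig_\alpha(z(x_i))\ \ge\ \tfrac12e^{(1-\delta)n}\prod_iG(x_i).
$$
Since $|B|\le e^{(1+\delta)n}$, we have $\mathcal M_{S_n}F\ge\frac12e^{-2\delta n}\prod_iG(x_i)$ on $\Omega$. Hence, for large $n$,
$$
\|\mathcal M_{S_n}F\|_p\ge\tfrac14e^{-2\delta n}\|G\|_p^n=\tfrac14e^{-2\delta n}s_p^n\,\|F\|_p .
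$$
Letting $n\to\infty$ and then $\delta\to0$ proves that the limit is $s_p$.

When $p=2$, the function in (4) is $(1+t/2)/\sqrt{t(2-t)}$. Its minimum is $\sqrt2$, attained at $t=2/3$. The Theorem is now proved.

We end with some consequences and remarks. For convex bodies $K$ and $K'$, the operator $\mathcal T_{K\times K'}$ is dominated by the composition of $\mathcal T_K$ and $\mathcal T_{K'}$, acting in separate groups of variables. The two agree on product functions, so
$$
\|\mathcal T_{K\times K'}\|_p=\|\mathcal T_K\|_p\,\|\mathcal T_{K'}\|_p .
$$
Combining this with (3), we obtain the following.

**Corollary.** *For every convex body $K$ and $1<p<\infty$,*
$$
\lim_{m\to\infty}\|\mathcal M_{K^m}\|_p^{1/m}=\|\mathcal T_K\|_p .
$$
*In particular, if $Q_n$ is the cube in $\mathbb R^n$ and $a_p$ is the norm on $L^p(\mathbb R)$ of $f\mapsto\sup_{I\ni x,\,|I|=1}\int_I|f|$, then*
$$
a_p^n\le\|\mathcal M_{Q_n}\|_p\le C(p'n^2\log2n)^{1/p}\,a_p^n .
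$$

We have no closed formula for $a_p$. Testing on $\chi_{[0,1]}$, and using (1) with $L_K^2=1/12$, gives the lower bounds in
$$
\max\Big\{\frac{p+3}{p+1},\ \Big(1+\frac6{\pi e}\Big)^{1/2}\Big\}\le a_p^p\le2 .
$$
The upper bound follows from $(\int_If)^p\le\int_{x-1}^{x+1}f^p$. The norm for rectangles found in [GM] exceeds $(p')^n$, and $(p')^p>e$. So the norm for cubes is exponentially smaller than the norm for rectangles.

The number $2\pi e$ in (1) cannot be replaced by a smaller one. To see this, let $B_n$ be the Euclidean unit ball, for which $L_{B_n}^2\to1/(2\pi e)$. For $u,v\in B_n$ we have $|u+v|^2\le2+2\langle u,v\rangle$. Comparing moments with those of a Gaussian shows that the mean of $e^{s\langle u,v\rangle}$ over $u\in B_n$ is at most $e^{s^2/2n}$. Hölder's inequality with the weight $e^{-n|y-x|^2/4}$ then gives
$$
(\mathcal T_{B_n}f)(x)^p\le\exp\Big(\frac n2+\frac n{8(p-1)}\Big)\,\frac1{\omega_n}\int f(y)^p\,e^{-n|y-x|^2/4}\,dy .
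$$
Integrating in $x$ and using Stirling's formula, we get
$$
\|\mathcal T_{B_n}\|_p^p\le C\sqrt n\,\big(\sqrt2\,e^{1/(8(p-1))}\big)^n .
$$
As $p\to\infty$ the base tends to $\sqrt2$, which is the base given by (1).

The same estimate shows that the rate depends on the body. By (3), the exponential rate of $\|\mathcal M_K\|_2^2$ is less than $1.61$ for Euclidean balls. It is at least $5/3$ for cubes, and exactly $2$ for simplices.

A recent preprint [O] proves that every log-concave density on $\mathbb R^n$ has entropy at least $n+\frac12\log\det\operatorname{Cov}$. For uniform densities this says that $L_K\le1/e$. With that input, (1) becomes explicit:
$$
\|\mathcal M_K\|_p^p\ge\Big(1+\frac e{2\pi}\Big)^{n/2}>1.19^n\qquad\text{for every convex body }K\subset\mathbb R^n .
$$

The centered maximal function behaves in the opposite way. For symmetric $K$ and $p>3/2$, its norm is bounded independently of $n$ and $K$ (Bourgain [B], Carbery [C]). For Euclidean balls the norm tends to $p'$ as $n\to\infty$ [CHMNW].

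Only a slight displacement of the center is needed to destroy such bounds. Allow only those copies $z+rK$ for which $x\in z+\varepsilon rK$, where $0<\varepsilon\le1$ and $K$ has its barycenter at the origin. Using Lemma 1 with $E=\varepsilon K$ replaces $1+\eta s$ by $\varepsilon+\eta s$ in (5). The choice $s=\eta L^2/\varepsilon$ shows that the $p$-th power of the resulting norm is at least
$$
\Big(1+\frac{\varepsilon^2}{2\pi eL_K^2}\Big)^{n/2}.
$$
This tends to infinity, for every sequence of convex bodies, as soon as $\varepsilon\sqrt n\to\infty$.
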